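\documentclass{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}
\frontmatter
\title{On the splitting of low-dimensional co-H-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the dimensions in which every finite co-H-complex is a wedge of circles and a simply connected space, as asked by Ganea. This is true up to dimension $5$ and false in dimension $6$. More generally, for complexes with $(n-1)$-connected universal cover, $n\geq 2$, it is true up to dimension $n+3$ and false in dimension $n+4$. The proofs combine idempotents in group rings of free groups with a cubic invariant of maps into suspended lens spaces.
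\end{abstract}

\maketitle
\tableofcontents

\chapter*{Introduction}

The tenth problem in Ganea's list of 1971 asks whether every co-H-space has the homotopy type of a wedge
$$B\vee C,$$
where $B$ is a wedge of circles and $C$ is simply connected, see \cite{problems}. A co-H-space with such a decomposition is called \emph{standard}. Suspensions are standard. Berstein and Dror \cite{bd} proved that a co-H-space is standard if its comultiplication is homotopy associative, and Hilton, Mislin and Roitberg \cite{hmr} proved the same for co-loops. There are also positive answers after fiberwise rationalization (\cite{henn}) and fiberwise completion at a prime (\cite{hi}).

With no assumption on the comultiplication the answer depends on the dimension. Iwase, Saito and Sumi \cite{iss} studied the homology of the universal cover and deduced that finite co-H-complexes of dimension $\leq 3$ are standard. Soon afterwards Iwase \cite{iwase} found the first non-standard co-H-spaces. He attaches an $(n+4)$-cell to $S^1\vee S^n$, in the stable range, in such a way that the $2$-primary and the $3$-primary parts of the attaching map lie on different sheets of the universal cover. These examples have dimension at least $9$. To the best of our knowledge the problem has remained open in the intermediate dimensions.

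Here we close this gap. We prove that \emph{every finite co-H-complex of dimension $\leq 5$ is standard, and there is a non-standard one of dimension $6$}. This is the case $n=2$ of the following two statements, which hold for all $n\geq 2$.
\begin{enumerate}
\item[(a)] A finite co-H-complex of dimension $\leq n+3$ with $(n-1)$-connected universal cover is standard.
\item[(b)] There is a non-standard finite co-H-complex of dimension $n+4$ with fundamental group $\Z$ and $(n-1)$-connected universal cover.
\end{enumerate}
See Theorems \ref{positive} and \ref{negative} below. In the stable range (b) is Iwase's theorem.

In Chapter \ref{ch1} we associate with a finite co-H-complex an idempotent in a group ring $\E[F]$. Here $F$ is the fundamental group, which is free, and $\E$ is the ring of homology endomorphisms induced by self-maps of a simply connected suspension. The complex is standard if the idempotent is equivalent to a constant one. We obtain a condition on $\E$ which guarantees this from the theorems of Bass \cite{bass} and Cohn \cite{cohn} on group rings of free groups and from Milnor's patching \cite{milnor}. The same algebraic tools are used in \cite{oshea} to study stably free modules.

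Chapter \ref{ch2} verifies the condition for suspensions with cells in dimensions $n,\dots,n+3$. For $n\geq 4$ these complexes were classified by Baues and Hennes \cite{bh}. We do not use a classification. We construct enough self-maps directly, which also works for $n=2$ and $3$. The case $n=2$ requires a bound on the kernel of the Hurewicz homomorphism of a loop space, whose proof is left to the appendix.

The case $n=2$ of (b) needs a new source of $3$-primary information. For $n\geq 3$ it is supplied by the reduced power $P^1\colon H^n\to H^{n+4}$, but on $H^2$ this operation is the cup cube, which vanishes on a co-H-space. In Chapter \ref{ch3} we replace it with an invariant of the form $x^3/m^2$, defined for maps into the suspension of a lens space with fundamental group $\Z/m$. This invariant keeps apart lens spaces of different orders. Using the orders $6$, $6^2$ and $6^3$ we build a $6$-dimensional suspension whose self-maps preserve three lines in the plane $H_6\otimes\Z/p$ for $p=2,3$, and hence act on it by scalars.

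The main theorems are proved in Chapter \ref{ch4}. For (b) we twist a top cell by a unit of $(\Z/N)[t^{\pm1}]$, which is a form of Iwase's construction. We also show that finiteness is essential in (a), since there is a non-standard countable co-H-complex of dimension $3$.

\mainmatter

\chapter{Co-H-spaces and idempotents}\label{ch1}

The purpose of this chapter is to reduce the splitting problem to a property of self-maps of simply connected suspensions. The first two sections contain the topological part of the reduction and the third one the algebraic part.

\section{Domination by a suspension}

All spaces and maps are based. Our $CW$-complexes have a single vertex and based attaching maps, and $X^j$ is the $j$-skeleton of $X$. Homology and cohomology have integer coefficients unless others are shown. A \emph{co-H-complex} is a $CW$-complex $X$ admitting a map $X\to X\vee X$ whose composites with both projections are homotopic to the identity. Any homotopy retract of a suspension admits such a map.

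\begin{defn}
Let $n\geq 2$. An \emph{$A^k_n$-suspension} is a complex $D=\Sigma Y$, where $Y$ is finite and all cells of $D$ other than the vertex have dimension between $n$ and $n+k$.
\end{defn}

\begin{prop}\label{dominate}
Let $X$ be a finite co-H-complex of dimension $\leq n+k$ with $(n-1)$-connected universal cover. There exist a finite wedge of circles $B$, an $A^k_n$-suspension $D$, and maps
$$X\xrightarrow{\;s\;}B\vee D\xrightarrow{\;r\;}X$$
which induce isomorphisms on $\pi_1$ and satisfy $rs\simeq 1$.
\end{prop}

\begin{proof}
The evaluation $\Sigma\Omega X\to X$ has a homotopy section because $X$ is a co-H-space, see \cite{cogroups}. The components of $\Omega X$ are $(n-2)$-connected, so they have $CW$-models $Y_g$, $g\in\pi_1X$, with no cells in positive dimensions $<n-1$. Moreover
$$\Sigma\Omega X\simeq\bigvee_{g\neq 1}S^1\vee\Sigma\bigvee_gY_g.$$
By cellular approximation and compactness the section factors through a subcomplex $B'\vee D$, where $B'$ is a finite wedge of circles and $D$ is an $A^k_n$-suspension. This gives $s'\colon X\to B'\vee D$ and $r'\colon B'\vee D\to X$ with $r's'\simeq 1$. In particular $\pi_1X$ is free of finite rank. Take a map $i\colon B\to X$ from a wedge of circles inducing an isomorphism on $\pi_1$. Then $r'|_{B'}\simeq i\rho$ for some $\rho\colon B'\to B$, and we put $s=(\rho\vee 1)s'$ and $r=(i,r'|_D)$.
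\end{proof}

\section{Homology endomorphisms}

Let $D=\Sigma Y$ with $Y$ a finite complex. We write
$$\E(D)\subset\End(\tilde H_*D)$$
for the set of endomorphisms induced by self-maps of $D$. Homology carries sums in the group $[D,D]$ to sums, so $\E(D)$ is a ring. Its additive group is finitely generated.

Let $B$ be a finite wedge of circles and $F=\pi_1B$. The universal cover of $B\vee D$ is a tree with a copy of $D$ at each vertex. It is homotopy equivalent to $\bigvee_FD$ and its reduced homology is the left $\Z[F]$-module $\Z[F]\otimes\tilde H_*D$. The group ring $\E(D)[F]$ acts faithfully on this module by
$$(\varphi g)(x\otimes h)=xg^{-1}\otimes\varphi(h).$$

\begin{lem}\label{realize}
The endomorphisms of $\Z[F]\otimes\tilde H_*D$ induced by those self-maps of $B\vee D$ which are the identity on $\pi_1$ are exactly the elements of $\E(D)[F]$.
\end{lem}

\begin{proof}
The restriction of such a map to $D$ lifts to a map $D\to\bigvee_FD$ with image in a finite subwedge. Its projections to the wedge summands give the coefficients of an element of $\E(D)[F]$. Conversely, any finite family of coefficients is realized by a sum in the group $[D,\bigvee_FD]$.
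\end{proof}

Two idempotents $e$ and $f$ of a ring are \emph{equivalent} if there are elements $a=eaf$ and $b=fbe$ with $ab=e$ and $ba=f$. This amounts to saying that they generate isomorphic right ideals.

\begin{defn}
A ring $\Lambda$ is \emph{$F$-constant} if every idempotent $e\in\Lambda[F]$ is equivalent to its augmentation $e_0\in\Lambda\subset\Lambda[F]$.
\end{defn}

\begin{prop}\label{reduction}
In the situation of Proposition \ref{dominate}, if $\E(D)$ is $F$-constant then $X$ is standard.
\end{prop}

\begin{proof}
The map $sr$ induces an idempotent $e\in\E(D)[F]$, and $r$ maps the image of $e$ isomorphically onto $\tilde H_*\tilde X$. On $H_j(B\vee D)=H_jD$, $j\geq 2$, the map $sr$ induces $e_0$.

Let $C$ be the mapping cone of $r|_B$. It is simply connected and $H_jC=H_jX$ for $j\geq 2$. Since $D$ is simply connected, the composite of $s$ with the projection onto $D$ extends to a map $c\colon C\to D$. This map sends $\tilde H_*C$ isomorphically onto $e_0\tilde H_*D$.

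Choose $a$ and $b$ exhibiting the equivalence of $e$ and $e_0$. Then $a$ restricts to an isomorphism from $\Z[F]\otimes e_0\tilde H_*D$ to the image of $e$. By Lemma \ref{realize} it is induced by a self-map $\alpha$ of $B\vee D$. The composite
$$r\alpha(1\vee c)\colon B\vee C\longrightarrow X$$
is an isomorphism on $\pi_1$ and on the homology of universal covers, so it is a homotopy equivalence.
\end{proof}

\section{Idempotents over a free group}

In this section $F$ is a free group of finite rank. Given a finitely generated free abelian group $H$ and a subgroup $2H\subset K\subset H$ we consider the ring
$$\OO(H,K)=\{\varphi\in\End(H)\,;\,\varphi(K)\subset K\}.$$
We can write $H=H'\oplus H''$ and $K=H'\oplus 2H''$, and then
\begin{equation}\label{blocks}
\OO(H,K)=\begin{pmatrix}\End(H')&\Hom(H'',H')\\2\Hom(H',H'')&\End(H'')\end{pmatrix}.
\end{equation}

\begin{thm}\label{criterion}
Let $\E$ be a ring with finitely generated additive group and let $\Lambda$ be its quotient by the torsion ideal. Suppose that $\Lambda$ is a subring of a finite product $\OO=\prod_j\OO(H_j,K_j)$ and that $2\OO\subset\Lambda$. Then $\E$ is $F$-constant.
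\end{thm}

The proof rests on two known results. Bass \cite{bass} showed that finitely generated projective $k[F]$-modules are free if $k$ is $\Z$ or a field. Cohn \cite{cohn} showed that, for $k$ a field, $GL_m(k[F])$ is generated by elementary and diagonal matrices, see also \cite{ad} for a geometric proof. We shall need three lemmas.

\begin{lem}\label{basic}
Finite rings, and finite products of matrix rings over $\Z$, are $F$-constant.
\end{lem}

\begin{proof}
The property is inherited by finite products. If $k$ is $\Z$ or a field, the images of an idempotent matrix $e$ over $k[F]$ and of $e_0$ are free. The augmentation shows that they have the same rank, so $e$ and $e_0$ are equivalent. A finite ring modulo its radical $J$ is a product of matrix rings over fields, and $J[F]$ is nilpotent. Finitely generated projective modules which are isomorphic modulo a nilpotent ideal are isomorphic, hence the lemma follows.
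\end{proof}

We say that a ring homomorphism $S\to S'$ \emph{lifts units} if $S[F]^\times\to S'[F]^\times$ is onto.

\begin{lem}\label{units}
Surjections between finite rings lift units, and so does the projection $\OO(H,K)\to\OO(H,K)/2\OO(H,K)$.
\end{lem}

\begin{proof}
Let $S\to S'$ be a surjection of finite rings with radicals $J$ and $J'$. Then $J$ maps onto $J'$ and $S'/J'$ is a direct factor of $S/J$. Hence a unit of $S'[F]$ agrees modulo $J'[F]$ with the image of an element of $S[F]$ which is invertible modulo $J[F]$. After adding an element of $J[F]$ we obtain an exact lift. It is a unit because $J[F]$ is nilpotent.

For the second statement we use (\ref{blocks}). The off-diagonal blocks form a square-zero ideal of $\OO(H,K)/2\OO(H,K)$. Therefore a unit of its group ring has the form $d(1+x)(1+y)$, with $d$ invertible and block diagonal, $x$ in the upper block, and $y$ in the lower one. The last two factors lift to units of the same form. The blocks of $d$ are invertible matrices over $\FF_2[F]$. The only units of $\FF_2[F]$ are the elements of $F$, since $F$ is orderable. Thus by Cohn's theorem these blocks lift to invertible matrices over $\Z[F]$.
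\end{proof}

The next lemma is a case of Milnor's patching, see \cite{milnor} \S2.

\begin{lem}\label{patch}
Let $\Lambda=\Lambda_1\times_{\Lambda_0}\Lambda_2$ be a pull-back of rings with $\Lambda_1$ and $\Lambda_2$ $F$-constant. Suppose that $f\Lambda_1f\to\bar f\Lambda_0\bar f$ lifts units for every idempotent $f\in\Lambda_1$, where the bar denotes the image in $\Lambda_0$. Then $\Lambda$ is $F$-constant.
\end{lem}

\begin{proof}
Let $e\in\Lambda[F]$ be an idempotent. For $i=1,2$ take $a_i,b_i\in\Lambda_i[F]$ exhibiting the equivalence of the images of $e$ and $e_0$. If $f$ is the image of $e_0$ in $\Lambda_1$ then $\bar b_1\bar a_2$ is a unit of $(\bar f\Lambda_0\bar f)[F]$ with inverse $\bar b_2\bar a_1$. Lift it to a unit $v$ of $(f\Lambda_1f)[F]$. The pairs $(a_1v,a_2)$ and $(v^{-1}b_1,b_2)$ belong to $\Lambda[F]$ and give an equivalence between $e$ and $e_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
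For an idempotent $f\in\OO(H,K)$ we have $f\OO(H,K)f=\OO(fH,fK)$. Hence the three lemmas apply to
$$\Lambda=\OO\times_{\OO/2\OO}\Lambda/2\OO$$
and show that $\Lambda$ is $F$-constant provided $\OO$ is. The same argument with the inclusion $\OO\subset\prod_j\End(H_j)$ in place of $\Lambda\subset\OO$ shows that $\OO$ is indeed $F$-constant.

Finally let $N>0$ annihilate the torsion of $\E$. The ideal $N\E$ is torsion-free, so $\E=\E/N\E\times_{\Lambda/N\Lambda}\Lambda$, and the three lemmas apply once more.
\end{proof}

\chapter{Self-maps of $A^3_n$-suspensions}\label{ch2}

We now show that the hypothesis of Theorem \ref{criterion} holds for any $A^3_n$-suspension $D=\Sigma Y$, $n\geq 2$, which stays fixed throughout the chapter. All the self-maps we need factor through complexes with at most three cells of positive dimension.

\section{Endomorphisms of rank one}

Let $\bar H_j$ be the quotient of $H_jD$ by its torsion. The quotient $\Lambda$ of $\E(D)$ by its torsion is the image of $\E(D)$ in $\prod_j\End(\bar H_j)$.

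\begin{thm}\label{orders}
There are subgroups $2\bar H_j\subset K_j\subset\bar H_j$, $n\leq j\leq n+3$, such that the ring $\OO=\prod_j\OO(\bar H_j,K_j)$ satisfies $2\OO\subset\Lambda\subset\OO$.
\end{thm}

The proof is given in Section \ref{four}. For $z\in\bar H_j$ and $\lambda\colon\bar H_j\to\Z$ we denote by $z\otimes\lambda$ the endomorphism which is $h\mapsto\lambda(h)z$ in degree $j$ and zero in the other degrees.

\begin{defn}
A subgroup $2\bar H_j\subset K\subset\bar H_j$ is \emph{admissible} if it is preserved by all self-maps of $D$, and $2z\otimes\lambda\in\Lambda$ whenever $z\in K$ or $\lambda(K)\subset 2\Z$.
\end{defn}

By (\ref{blocks}) the elements $z\otimes\lambda$ with $z\in K$ or $\lambda(K)\subset 2\Z$ generate $\OO(\bar H_j,K)$ additively. It is therefore enough to find an admissible subgroup in each degree.

Let $E$ be a complex whose reduced homology modulo torsion is one copy of $\Z$ in degree $j$. If a map $D\to E$ induces $\lambda$ and a map $E\to D$ sends the generator to $z$, then the composite induces $z\otimes\lambda$. When such maps exist for $E=S^j$ we call $\lambda$ \emph{cospherical} and $z$ \emph{spherical}, respectively.

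\begin{rem}\label{extend}
Any $\lambda$ is represented by a cellular cocycle, and hence by a map $D^{j+1}\to S^j$. For $j\geq 3$ the groups $\pi_{j+1}S^j$ and $\pi_{j+2}S^j$ have order $2$, with generators $\eta$ and $\eta^2$, and they are annihilated by the degree $2$ self-map of $S^j$. Thus, for $i=j+1$ or $j+2$, any map $D^i\to S^j$ extends over $D^{i+1}$ after composing with the degree $2$ map.
\end{rem}

\section{The order of attaching maps}

Let $j=n+2$ or $n+3$ and let $z\in\pi_j(D^j,D^{j-1})$ be a cellular cycle, with boundary $\partial z\in\pi_{j-1}D^{j-1}$. If $2\partial z=0$ then $2z$ is spherical. Forming the corresponding combination of attaching maps of $Y$ we see that
\begin{equation}\label{desuspend}
\partial z=\Sigma\alpha,\qquad\alpha\in\ker[\pi_{j-2}Y^{j-2}\to H_{j-2}Y^{j-2}].
\end{equation}

\begin{prop}\label{boundary}
If $n=2$ or $j=n+2$ then $2\partial z=0$. If $n\geq 3$ and $j=n+3$ then $2\partial z=a\eta^2$ for some $a\in\pi_nD^{n+1}$, and moreover $2\partial z=0$ provided $\langle\Sq^2w,z\rangle=0$ for all $w\in H^{n+1}(D;\Z/2)$.
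\end{prop}

For $n=2$ we rely on the following result, which is proved in Appendix \ref{app}.

\begin{prop}\label{hurewicz}
Let $G$ be a connected loop space with finitely generated fundamental group. For $k=2,3$ the kernel of the Hurewicz homomorphism $\pi_kG\to H_kG$ is annihilated by $2$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{boundary}]
Suppose that $n=2$ and put $G=\Omega\Sigma Y^{j-2}$. The adjoint of $\partial z$ is the image of $\alpha$ in $\pi_{j-2}G$. It has trivial Hurewicz image by (\ref{desuspend}), so Proposition \ref{hurewicz} applies.

From now on $n\geq 3$. The skeleta of $Y$ are simply connected, so (\ref{desuspend}) implies that $\alpha$ comes from $\pi_{j-2}Y^{j-3}$. If $j=n+2$ then $\partial z$ comes from $\pi_{n+1}D^n$, which is annihilated by $2$.

Let $j=n+3$. The complex $Y^n$ is homotopy equivalent to a wedge of spheres $S^{n-1}$, $S^n$ and Moore spaces $S^{n-1}\cup_qe^n$, $q\geq 2$. The suspension of a homotopy class in a wedge is the sum of the suspensions of its components. Hence $\partial z$ is the image of an element
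$$\beta=\sum_i\beta_i\in\pi_{n+2}D^{n+1},$$
where each $\beta_i$ lies in a wedge summand $S^n$, $S^{n+1}$ or $M=S^n\cup_qe^{n+1}$. In the first two cases $2\beta_i=0$. In the third case, since $n+2\leq 2n-1$, homotopy excision gives an exact sequence
$$\pi_{n+2}S^n\longrightarrow\pi_{n+2}M\xrightarrow{\;p_*\;}\pi_{n+2}S^{n+1},$$
where $p$ collapses the bottom sphere. Thus $2\beta_i$ is a multiple of $\eta^2$ on that sphere, and $2\beta_i=0$ if $p_*\beta_i=0$. In particular $2\partial z$ has the stated form.

The composite $D^{n+1}\to M\to S^{n+1}$ is zero on $H_{n+1}$. The cellular cochain which it defines therefore vanishes on boundaries, and gives a class $w\in H^{n+1}(D;\Z/2)$. The inclusion of $D^{n+1}$ extends to a map $D^{n+1}\cup_\beta e^{n+3}\to D$ sending the top cell to $z$. Since $\Sq^2$ detects $\eta$, we conclude that $p_*\beta_i=0$ if $\langle\Sq^2w,z\rangle=0$.
\end{proof}

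\section{The construction of admissible subgroups}\label{four}

\begin{proof}[Proof of Theorem \ref{orders}]
All classes in degrees $n$ and $n+1$ are spherical by the Hurewicz theorem, and all functionals in degrees $n+2$ and $n+3$ are cospherical by Remark \ref{extend}. In degree $n+1$ every $2\lambda$ is cospherical by that remark, and in degree $n+2$ every $2z$ is spherical by Proposition \ref{boundary}. Hence $\bar H_{n+1}$ and $\bar H_{n+2}$ are admissible.

If $n=2$ then $\bar H_5$ is admissible by Proposition \ref{boundary}. So is $\bar H_2$, since any functional on it is induced by the suspension of a map $Y\to S^1$. It remains to consider the degrees $n$ and $n+3$ for $n\geq 3$.

\emph{Degree $n$.} Let $K_n$ be the image in $\bar H_n$ of the subgroup
$$\{a\in\pi_nD\,;\,a\eta\in 2\pi_{n+1}D\}.$$
It contains $2\bar H_n$ and it is preserved by self-maps. Let $E$ be obtained from $S^n\vee S^{n+1}$ by attaching an $(n+2)$-cell along $\iota_n\eta-2\iota_{n+1}$. Any $z\in K_n$ is the image of the bottom class under a map $E\to D$. For any $\lambda$, Remark \ref{extend} gives a map $D^{n+2}\to S^n\subset E$ inducing $2\lambda$. It extends over $D$, because $\iota_n\eta^2=2\iota_{n+1}\eta=0$ in $E$. Therefore $2z\otimes\lambda\in\Lambda$.

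Suppose now that $\lambda(K_n)\subset 2\Z$. Then there is a homomorphism $\theta\colon\pi_{n+1}D\to\Z/2=\pi_{n+1}S^n$ with $\theta(a\eta)=\lambda(a)$ mod $2$ for all $a\in\pi_nD$. Take a map $\varphi\colon D^{n+1}\to S^n$ inducing $\lambda$. The two homomorphisms $\pi_{n+1}D^{n+1}\to\Z/2$ given by $\theta$ and $\varphi$ agree on the image of $\pi_{n+1}D^n$. Their difference thus factors through the group of cellular $(n+1)$-cycles, which is a direct summand of the group of chains. We extend the difference to a cochain and use it to alter $\varphi$ on the $(n+1)$-cells, so that the two homomorphisms become equal. Now $\varphi$ annihilates the attaching maps of the $(n+2)$-cells and extends over $D^{n+2}$. By Remark \ref{extend} the functional $2\lambda$ is cospherical, so $2z\otimes\lambda\in\Lambda$ for all $z$.

\emph{Degree $n+3$.} Here $\bar H_{n+3}=H_{n+3}D$. We define
$$K_{n+3}=\{z\,;\,\langle\Sq^2w,z\rangle=0\text{ for all }w\in H^{n+1}(D;\Z/2)\}.$$
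This subgroup contains $2\bar H_{n+3}$ and it is preserved by self-maps. If $z\in K_{n+3}$ then $2z$ is spherical by Proposition \ref{boundary}, so $2z\otimes\lambda\in\Lambda$ for all $\lambda$.

Let $E'$ be obtained from $S^{n+1}\cup_2e^{n+2}$ by attaching an $(n+3)$-cell along $\eta$. Take any $z$ and write $2\partial z=a\eta^2$. Since $2a\eta=0$, the map $a\eta\colon S^{n+1}\to D^{n+1}$ extends to a map $E'\to D$ sending the top class to $2z$.

If $\lambda(K_{n+3})\subset 2\Z$ then $\lambda\equiv\langle\Sq^2w,-\rangle$ mod $2$ for some $w$. As $\pi_{n+1}E'=\Z/2$ and $\pi_{n+2}E'=0$, the class $w$ is pulled back from the bottom class of $E'$ by a map $D\to E'$. The operation $\Sq^2$ is non-trivial in $E'$, so this map induces a functional $\lambda'$ with $\lambda=\lambda'+2\lambda''$. Therefore
$$2z\otimes\lambda=2z\otimes\lambda'+2(2z)\otimes\lambda''\in\Lambda,$$
where for the second summand we use that $2z\in K_{n+3}$.
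\end{proof}

\chapter{Suspended lens spaces}\label{ch3}

In the first section we relate the cohomology of a suspended lens space to powers of an integral class of degree $2$. In the second one we use this relation to construct an $A^4_2$-suspension with very few self-maps.

\section{A cubic invariant}

Let $m$ be a positive multiple of $6$ and let $L=L(m)$ be the infinite lens space $K(\Z/m,1)$, with one cell in each dimension. Choose a generator $y\in H^2L$ and let $v\in H^1(L;\Z/m)$ be the class with integral Bockstein $y$. We write
$$\kappa_k\in H^{2k}(\Sigma L;\Z/m)$$
for the Mayer--Vietoris coboundary of $vy^{k-1}$, and use the same name for its reductions mod $2$ and mod $3$. It restricts to a generator of $H^{2k}(\Sigma L^{2k-1};\Z/m)$. By the Cartan formula
\begin{equation}\label{square}
\Sq^2\kappa_2=\kappa_3\quad\text{mod }2.
\end{equation}

\begin{prop}\label{cubic}
Let $\varphi\colon T\to\Sigma L$ be a map from a complex with $H^3T=0$. There are integral classes $w_k\in H^{2k}T$, $k=1,2,3$, such that
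$$w_1^2=mw_2,\qquad w_1^3=m^2w_3,$$
$$w_1\equiv\varphi^*\kappa_1\ \text{mod }m,\qquad w_2\equiv\varphi^*\kappa_2\ \text{mod }2,\qquad w_3\equiv\varphi^*\kappa_3\ \text{mod }3.$$
\end{prop}

\begin{proof}
Let $Z\to\Sigma L$ be the principal $\CP^\infty$-fibration with clutching function $y\colon L\to\CP^\infty$. It is classified by a class in $H^3\Sigma L$, so $\varphi$ lifts to $Z$. It is enough to construct the classes $w_k$ on $Z$.

We have $Z=Z_+\cup Z_-$ with $Z_\pm\simeq\CP^\infty$ and $Z_+\cap Z_-=L\times\CP^\infty$. The generators $a_\pm\in H^2Z_\pm$ restrict to $a$ and $a+y$, respectively, where $a$ generates $H^2\CP^\infty$. Since $my=0$, the classes $ma_\pm^k$ agree on the intersection. The intersection has no integral cohomology in odd degrees, so there is a unique $w_k\in H^{2k}Z$ restricting to $ma_\pm^k$. By the same uniqueness $w_1^k=m^{k-1}w_k$.

Choose cocycles $\alpha_\pm$ representing $a_\pm^k$. In the Mayer--Vietoris complex $w_k$ is represented by a triple $(m\alpha_+,m\alpha_-,\gamma)$, where $\gamma$ is a cochain on the intersection with $d\gamma=m(\alpha_--\alpha_+)$. Hence $w_k$ mod $m$ is the coboundary of a class $[\gamma]\in H^{2k-1}(L\times\CP^\infty;\Z/m)$ whose integral Bockstein is $(a+y)^k-a^k$. This Bockstein is injective in odd degrees, so
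$$[\gamma]=v\sum_{i=1}^k\binom{k}{i}a^{k-i}y^{i-1}.$$
For $k=1$ this is $v$, and for $k=2,3$ it is $vy^{k-1}$ mod $k$. These classes come from $L$, and the congruences follow from the naturality of the coboundary.
\end{proof}

\begin{rem}
For $k=2$ we recover the classical fact that the Pontrjagin square suspends to the Postnikov square. The Pontrjagin cube only records $w_1^3$ mod $3m$, which is zero, in agreement with \cite{thomas}. The invariant used below depends on $w_1^3$ mod $3m^2$.
\end{rem}

\section{A rigid suspension of dimension $6$}\label{rigidsec}

For $r=1,2,3$ we put $m_r=6^r$ and
$$Q_r=\Sigma L(m_r)^5=Q_r'\cup_{f_r}e^6,\qquad Q_r'=\Sigma L(m_r)^4.$$
Let $D_6$ be obtained from $Q_1'\vee Q_2'\vee Q_3'$ by attaching two $6$-cells along
$$f_1+f_3\qquad\text{and}\qquad f_2+f_3.$$
These maps are suspensions, so $D_6$ is an $A^4_2$-suspension. On $H_6D_6=\Z^2$ we consider the functionals
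$$\ell_1(z)=z_1,\qquad\ell_2(z)=z_2,\qquad\ell_3(z)=z_1+z_2.$$
The projection of the wedge onto $Q_r'$ extends to a map $D_6\to Q_r$ inducing $\ell_r$.

\begin{prop}\label{lines}
The functional on $H_6D_6$ induced by any map $\psi\colon D_6\to Q_s$ is congruent mod $6$ to a multiple of $\ell_s$.
\end{prop}

\begin{proof}
The lens space $L(m_r)^5$ is the circle bundle of the line bundle over $\CP^2$ with Euler class $m_rh$, where $h$ generates $H^2\CP^2$. The Thom space $T_r$ of this bundle has cells in dimensions $0$, $2$, $4$ and $6$. Its Thom class $x_r$ and the generators $x_r'=x_rh$ and $x_r''=x_rh^2$ satisfy
\begin{equation*}\tag{a}
x_r^2=m_rx_r',\qquad x_r^3=m_r^2x_r''.
\end{equation*}
The connecting map $T_r\to Q_r$ of the cofiber sequence is an isomorphism on $H_6$. We make it cellular. By the relative Hurewicz theorem it carries the attaching map $\tau_r$ of the top cell, suitably oriented, to $f_r$.

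Let $T$ be obtained from $T_1^4\vee T_2^4\vee T_3^4$ by attaching two $6$-cells along $\tau_1+\tau_3$ and $\tau_2+\tau_3$. We get a map $T\to D_6$ inducing the identity of $H_6=\Z^2$, and maps $T\to T_r$ inducing $\ell_r$. We use the latter to regard the classes in (a) as elements of $H^*T$, so that $x_r''$ evaluates as $\pm\ell_r$. The ring $H^*T$ is torsion-free, the $x_r$ form a basis of $H^2T$, and the product of two different $x_r$ is zero because it vanishes on the $4$-skeleton.

Now apply Proposition \ref{cubic}, with $m=m_s$, to the composite
$$\varphi\colon T\longrightarrow D_6\xrightarrow{\;\psi\;}Q_s\subset\Sigma L(m_s),$$
and write $w_1=\sum_rd_rx_r$. The $2$-cell of $T_r$ maps to an element of $H_2Q_r'=\Z/m_r$, and $w_1$ mod $m_s$ comes from $D_6$. Therefore $c_r=d_rm_r/m_s$ is an integer. By (a)
$$w_2=\sum_rc_rd_rx_r',\qquad w_3=\sum_rc_r^2d_rx_r''.$$
If $r>s$ then $6$ divides $c_r$, and if $r<s$ then $6$ divides $d_r$. Hence $w_2$ and $w_3$ mod $6$ are pulled back from $T_s$. We have $\varphi^*\kappa_3=w_3$ mod $3$, and $\varphi^*\kappa_3=\Sq^2w_2$ mod $2$ by (\ref{square}). At both primes $\varphi^*\kappa_3$ is thus a multiple of $\ell_s$. This proves the proposition, since $\kappa_3$ restricts to a generator on $Q_s$.
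\end{proof}

\begin{cor}\label{scalar}
Every self-map of $D_6$ acts on $H_6D_6\otimes\Z/6$ by a scalar.
\end{cor}

\begin{proof}
Let $A$ be its matrix mod $6$. Composing with the maps $D_6\to Q_s$ we see that $\ell_sA$ is a multiple of $\ell_s$. For $s=1,2$ this says that $A$ is diagonal, and for $s=3$ that the two diagonal entries are equal.
\end{proof}

\chapter{Standard and non-standard co-H-spaces}\label{ch4}

We can now answer the question raised in the introduction. The splitting theorem is a consequence of Chapters \ref{ch1} and \ref{ch2}, and the $6$-dimensional counterexample is built from the complex in Chapter \ref{ch3}.

\section{The splitting theorem}

\begin{thm}\label{positive}
Let $n\geq 2$. Every finite co-H-complex of dimension $\leq n+3$ with $(n-1)$-connected universal cover is standard.
\end{thm}

\begin{proof}
Proposition \ref{dominate} provides an $A^3_n$-suspension $D$. The ring $\E(D)$ is $F$-constant by Theorems \ref{orders} and \ref{criterion}, so Proposition \ref{reduction} applies.
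\end{proof}

\section{Twisting a top cell}

Let $D$ be an $A^4_n$-suspension and $d=n+4$. Suppose that it has $k\geq 1$ cells of dimension $d$ and that their attaching maps $g_1,\dots,g_k\in\pi_{d-1}D^{d-1}$ have finite order. Take a positive multiple $N$ of $6$ annihilating them, and an integer $c$ congruent to $1$ modulo the $2$-part of $N$ and to $0$ modulo its odd part. In the ring $R=\Z[t^{\pm1}]=\Z[\pi_1S^1]$ the elements
$$u=c+(1-c)t,\qquad u'=c+(1-c)t^{-1}$$
satisfy
\begin{equation}\label{unit}
uu'\equiv 1\ \text{mod }N,\qquad u\equiv 1\ \text{mod }2,\qquad u\equiv t\ \text{mod }3.
\end{equation}

\begin{defn}
Given a $k\times k$ matrix $U$ over $R$, let $X(D,U)$ be the complex obtained from $S^1\vee D^{d-1}$ by attaching $k$ cells of dimension $d$, the $j$th one along $\sum_iU_{ij}g_i$. The \emph{twist} of $D$ is
$$X(D)=X(D,\diag(1,\dots,1,u)).$$
\end{defn}

The twist is a finite complex of dimension $n+4$ with fundamental group $\Z$, and its universal cover is $(n-1)$-connected.

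\begin{prop}\label{twistcoh}
The twist $X(D)$ is a co-H-complex.
\end{prop}

\begin{proof}
The homotopy type of $X(D,U)$ only depends on $U$ mod $N$. The identity of $S^1\vee D^{d-1}$ extends to a map
\begin{equation}\label{compare}
X(D,U)\longrightarrow S^1\vee D
\end{equation}
inducing $U$ on the cellular $d$-chains of the universal covers. It is a homotopy equivalence if $U$ is invertible.

Put $U=\diag(1,\dots,1,u)$ and $U'=\diag(1,\dots,1,u')$. The complex $X(D,U')$ retracts onto $S^1$, so $X(D)$ is a retract of
$$X(D,U)\cup_{S^1}X(D,U')=X(D\vee D,\diag(U,U')).$$
By (\ref{unit}) and the Whitehead lemma, $\diag(U,U')$ is a product of elementary matrices mod $N$. It is therefore congruent to an invertible matrix over $R$, and the last complex is homotopy equivalent to the suspension $S^1\vee D\vee D$.
\end{proof}

\begin{prop}\label{necessary}
If $X(D)$ is standard then there are finitely many self-maps $\psi_i$ of $D$ such that the endomorphism $\sum_it^i\otimes(\psi_i)_*$ of $R\otimes\tilde H_*D$ is invertible in degrees $<d$ and has determinant $\pm t^bu$ in degree $d$, for some $b\in\Z$.
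\end{prop}

\begin{proof}
Take a homotopy equivalence $S^1\vee C\to X(D)$ with $C$ simply connected. We can suppose that it restricts to the inclusion of $S^1$. Then $C\simeq X(D)/S^1\simeq D$, because $u$ has augmentation $1$. Hence there is a homotopy equivalence $S^1\vee D\to X(D)$ under $S^1$.

The $d$-cells have trivial cellular boundary, since the $g_i$ have finite order. Thus on the homology of the universal covers the map (\ref{compare}) is an isomorphism in degrees $<d$, and it is $\diag(1,\dots,1,u)$ in degree $d$. Apply Lemma \ref{realize} to the composite of the two maps, and recall that the units of $R$ are the elements $\pm t^b$.
\end{proof}

\section{The counterexamples}

\begin{thm}\label{negative}
For every $n\geq 2$ there is a non-standard finite co-H-complex of dimension $n+4$ with fundamental group $\Z$ and $(n-1)$-connected universal cover. One can take $X(D_6)$ for $n=2$ and $X(\Sigma^{n-2}\CP^3)$ for $n\geq 3$.
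\end{thm}

\begin{proof}
The rational Hurewicz homomorphism of a simply connected suspension is onto. In both cases the top cells are cycles, so their attaching maps have finite order and the twists are defined. They are co-H-complexes by Proposition \ref{twistcoh}. We show that the conclusion of Proposition \ref{necessary} is impossible.

Let $n=2$. By Corollary \ref{scalar} the endomorphism in that proposition would be a scalar $2\times 2$ matrix mod $6$ in degree $6$. Its determinant $\pm t^bu$ would then be a square in $R/6R$. By (\ref{unit}), $t^b$ would be a square in $\FF_2[t^{\pm1}]$ and $\pm t^{b+1}$ a square in $\FF_3[t^{\pm1}]$. The first condition says that $b$ is even and the second one that it is odd.

Let $n\geq 3$ and consider a self-map of $\Sigma^{n-2}\CP^3$ with degrees $d_1$, $d_2$, $d_3$ on the three cells. The image of the Chern character on $\tilde K(\CP^3)$ has the basis
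$$\mu=h+h^2/2+h^3/6,\qquad\mu^2=h^2+h^3,\qquad\mu^3=h^3,$$
where $h$ generates $H^2\CP^3$. By naturality and Bott periodicity this lattice contains $d_1h+d_2h^2/2+d_3h^3/6$, so $d_1\equiv d_3$ mod $6$. Comparing degrees $n$ and $n+4$ in Proposition \ref{necessary} we would get $t^a\equiv\pm t^bu$ mod $6$ for some $a$. By (\ref{unit}) this means that $a=b$ and $a=b+1$.
\end{proof}

\begin{cor}
The least dimension of a non-standard finite co-H-complex is $6$.
\end{cor}

\section{Infinite complexes}

The finiteness hypothesis cannot be removed from Theorem \ref{positive}.

\begin{prop}
There is a non-standard countable co-H-complex of dimension $3$ with fundamental group $\Z$.
\end{prop}

\begin{proof}
Take $u$ and $u'$ as in (\ref{unit}) with $N=6$. For $w\in\{1,u,u'\}$ we define the $R$-module
$$M_w=\{(a,b)\in R[1/5]\oplus R[1/7]\,;\,b\equiv wa\ \text{mod }6\}.$$
Then $M_1=R\otimes A$, where $A\subset\Z[1/5]\oplus\Z[1/7]$ is given by $a\equiv b$ mod $6$. Moreover $M_u/(t-1)M_u=A$, since $t-1$ acts injectively on $R/6R$. An invertible matrix over $R$ congruent to $\diag(u,u')$ mod $6$ yields an isomorphism $M_u\oplus M_{u'}\cong R\otimes A^2$.

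In particular $M_u$ has projective dimension $\leq 1$, so it has a resolution $0\to P_1\to P_0$ by countably generated free modules. Let $X$ be obtained from $S^1$ by attaching $2$-cells and $3$-cells according to this resolution. Its universal cover has reduced homology $M_u$, concentrated in degree $2$. The same construction for $R\otimes A^2$ gives the suspension $S^1\vee M(A^2,2)$, where the second summand is a Moore space. Any homomorphism between the modules $\pi_2$ of two such complexes is induced by a map under $S^1$. Hence $X$ is a homotopy retract of this suspension, so it is a co-H-complex.

If $X$ were standard then $M_u$ would be isomorphic to $R\otimes(M_u/(t-1)M_u)=M_1$. In $M_w$ the kernels of the projections onto $R[1/5]$ and $R[1/7]$ consist of the elements which are infinitely divisible by $7$ and by $5$, respectively. An isomorphism $M_1\to M_u$ must therefore be given by a pair of units $v_1\in R[1/5]$ and $v_2\in R[1/7]$ with $v_2\equiv uv_1$ mod $6$. These units are monomials, which contradicts (\ref{unit}).
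\end{proof}

\appendix
\chapter{Proof of Proposition \ref{hurewicz}}\label{app}

We regard $\tilde H_*(U\wedge V)$ as the subgroup of $H_*(U\times V)$ annihilated by both projections. A homology class of an H-space $P$ is \emph{decomposable} if it lies in the image of $\tilde H_*(P\wedge P)$ under the multiplication.

Let $A$ be a finitely generated abelian group and write $L=K(A,1)=\prod_iL_i$, where each $L_i$ is a circle or an infinite lens space. Then
\begin{equation*}\tag{a}
\tilde H_*L=\bigoplus_{S\neq\emptyset}\tilde H_*L_S,\qquad L_S=\bigwedge_{i\in S}L_i,
\end{equation*}
with any coefficients. Let $W=\bigvee_iL_i^2\subset L$ be the wedge of the $2$-skeleta.

\medskip\noindent\textbf{Lemma.} \emph{For any abelian group $\pi$ the homomorphism
$$\ker[H_p(L\times W;\pi)\to H_p(L;\pi)]\longrightarrow H_p(L;\pi),$$
defined on the kernel of the projection and induced by the multiplication, is bijective for $p=1$ and surjective for $p=2$. If $\pi=\Z$ it is also surjective for $p=4$.}

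\begin{proof}
For $p=1$ it is the identity of $A\otimes\pi$. For any $i\in S$ its image contains the image of
$$\tilde H_p(L_{S-\{i\}}\wedge L_i^2;\pi)\longrightarrow\tilde H_p(L_S;\pi),$$
where $L_\emptyset=S^0$. The remaining cells of $L_S$ have dimension $\geq|S|+2$, so this map is onto if $p\leq|S|+1$. By (a) it only remains to consider $p=4$, $\pi=\Z$ and $|S|\leq 2$. We have $H_4L_i=0$ and
$$H_4(L_i\wedge L_j)=(H_1L_i\otimes H_3L_j)\oplus(H_3L_i\otimes H_1L_j).$$
The first summand comes from $L_i^2\wedge L_j$ and the second one from $L_i\wedge L_j^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hurewicz}]
Put $A=\pi_1G$ and let $G\to P$ be the Postnikov section of $G$ retaining the homotopy groups in degrees $<k$. It is a loop map, and up to homotopy $P$ is obtained from $G$ by attaching cells of dimension $\geq k+1$. Since $A$ acts trivially on $\pi_kG$, the relative Hurewicz theorem gives a natural exact sequence
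$$H_{k+1}G\longrightarrow H_{k+1}P\xrightarrow{\;\delta\;}\pi_kG\longrightarrow H_kG.$$
We must show that $2\delta=0$. The relative cells of $(P\wedge P,G\wedge G)$ have dimension $\geq k+2$, so $\delta$ vanishes on decomposable classes.

Let $k=2$, so that $P=L$. The summands of (a) with $|S|\geq 2$ are decomposable. Loop inversion acts as the identity on $H_3L_i$ and as $-1$ on $\pi_2G$, hence $2\delta$ vanishes on the other summands as well.

Let $k=3$ and $\pi=\pi_2G$. There is a fibration of loop spaces $K\to P\to L$ with $K=K(\pi,2)$. The group $H_4K=\Gamma(\pi)$ is generated by the images $\gamma(a)$ of the generator of $H_4\CP^\infty$ under the maps given by $a\in\pi$, see \cite{whitehead}. The class $2\gamma(a)$ is the Pontrjagin product of $a$ with itself, so it is decomposable. It is therefore enough to prove that $H_4P$ is generated by the image of $H_4K$ and by decomposable classes.

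As $\dim W\leq 2$, the inclusion $W\subset L$ lifts to $P$. Multiplication then gives a map of fibrations $P\times W\to P$ over $L\times W\to L$ which is an equivalence on fibers. Let $E$ be the Serre spectral sequence of $P$ and let $\bar E$ be the direct summand of that of $P\times W$ annihilated by the projection to $P$. The local coefficients are trivial and the rows $q=1$ and $q=3$ vanish. By the lemma, the map $\bar E^2_{p,q}\to E^2_{p,q}$ is bijective at $(1,2)$ and surjective at $(2,2)$ and $(4,0)$.

No non-zero differential leaves $(2,2)$. The only one which can leave $(4,0)$ is $d^3$, whose target is the term $E^3_{1,2}=E^2_{1,2}$, and likewise for $\bar E$. It follows that $\bar E^\infty\to E^\infty$ is surjective at $(2,2)$ and $(4,0)$. Hence $H_4P$ is generated by the images of $H_4K$ and of
$$\ker[H_4(P\times W)\to H_4P]=\tilde H_4(P\wedge W),$$
and the second image consists of decomposable classes.
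\end{proof}

\backmatter
\end{document}
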